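\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\tri}{\triangle}
\newcommand{\as}{\underline{S}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Pseudo-Calabi flow]{A short proof of well-posedness and stability\\ for the pseudo-Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of three theorems of Chen and Zheng. The pseudo-Calabi flow is well posed and smoothing for $C^{2,\alpha}$ initial potentials. It continues as long as the Ricci curvature is bounded. If it starts $C^{2,\alpha}$-close to a constant scalar curvature K\"ahler metric, it converges exponentially to such a metric. Well-posedness and stability are derived from linear Schauder theory and the inverse function theorem. Neither the $K$-energy nor the uniqueness of constant scalar curvature metrics is used.
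\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Ca} proposed to look for constant scalar curvature K\"ahler (cscK) metrics by means of the fourth order flow $\p_t\vphi=S(\vphi)-\as$. Chen and Zheng \cite{CZ} studied a nonlocal alternative of second order, the \emph{pseudo-Calabi flow}
\begin{equation}\label{pcf}
\left\{
\begin{aligned}
\p_t\vphi&=-f(\vphi),\\
\tri_\vphi f(\vphi)&=S(\vphi)-\as .
\end{aligned}
\right.
\end{equation}
Its stationary metrics are the cscK metrics, and in the canonical class it is the K\"ahler--Ricci flow. We reprove the three main theorems of \cite{CZ}.

Let $(M,\om)$ be a compact connected K\"ahler manifold and let $0<\alpha<1$. As in \cite{CZ}, we work in the closure of $C^\infty(M)$ in $C^{k,\alpha}(M)$, which we denote by $c^{k,\alpha}$. Section~\ref{setup} recalls the normalization of $f$ and the meaning of \eqref{pcf} for potentials in $c^{2,\alpha}$.

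\begin{thm}\label{A}
Every K\"ahler potential $\vphi_0\in c^{2,\alpha}$ is the initial value of a unique maximal solution
\[
\vphi\in C([0,T_*),c^{2,\alpha})\cap C^1([0,T_*),c^{0,\alpha}),\qquad 0<T_*\le\infty,
\]
of \eqref{pcf}. This solution is smooth on $M\times(0,T_*)$ and depends smoothly on $\vphi_0$.
\end{thm}

\begin{thm}\label{B}
If $T_*<\infty$, then $\limsup_{t\to T_*}\sup_M|\Ric(\om_{\vphi(t)})|_{\om_{\vphi(t)}}=\infty$.
\end{thm}

\begin{thm}\label{C}
Suppose that $\om$ is cscK. There are $\epsilon,\delta,C>0$ with the following property. If $\vphi_0\in c^{2,\alpha}$ and $\|\vphi_0\|_{2,\alpha}\le\epsilon$, then $T_*=\infty$, and there is a smooth cscK potential $\vphi_\infty$ such that
\[
\|\vphi_\infty\|_{2,\alpha}\le C\|\vphi_0\|_{2,\alpha},\qquad
\|\vphi(t)-\vphi_\infty\|_{2,\alpha}\le Ce^{-\delta t}\|\vphi_0\|_{2,\alpha}\quad(t\ge0).
\]
Moreover, $\om_{\vphi_\infty}=\sigma^*\om$ for some $\sigma\in\mathrm{Aut}_0(M)$. For every $k$ there is a constant $C_k=C_k(\vphi_0)$ such that $\|\vphi(t)-\vphi_\infty\|_{C^k}\le C_ke^{-\delta t}$ for $t\ge1$.
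\end{thm}

Since $C^{2,\alpha}\subset c^{2,\beta}$ for $\beta<\alpha$, the theorems also apply, with exponent $\beta$, to initial data in the ordinary H\"older space $C^{2,\alpha}$.

In \cite{CZ} the linearized equation is solved by a heat kernel iteration, an energy inequality, $L^p$ estimates for the nonlocal term and a bootstrap. Stability is deduced there from the Chen--Tian theorems \cite{CT} on the lower bound of the $K$-energy and on uniqueness of cscK metrics. That argument also involves an infinite sequence of changes of gauge, the Futaki invariant, and a uniform eigenvalue estimate along the flow.

Three observations replace these steps. First, the nonlocal term is a smooth map into $c^{2,\beta}$ already on potentials of class $c^{2,\beta}$, for every $\beta$, so interpolation absorbs it. Second, smoothness in time gives smoothness in space by inverting an elliptic Monge--Amp\`ere operator. Third, at a cscK metric the derivative of the time-one map is compact, and it strictly decreases the Dirichlet norm in the directions orthogonal to an explicit family of fixed points. One contraction inequality then gives global existence, convergence and the rate together, whether or not $M$ has holomorphic vector fields.

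\medskip
\noindent\textbf{Remark.} Variants of \eqref{pcf} were considered earlier by Simanca \cite{Si} and Guan \cite{Gu}. Recently Cheng and Tian \cite{ChT} extended the stability theorem to initial metrics whose volume form is $C^0$-close to that of a cscK metric. They use further a priori estimates together with the regularity theory of \cite{CZ}. Tian and Zheng \cite{TZ} proved long time existence for torus invariant metrics on toric manifolds, and they apply local stability to obtain exponential convergence.

The general methods used below are not new. The function spaces and the use of the inverse function theorem come from Da Prato--Grisvard \cite{DG} and Angenent \cite{An}, and \cite{CZ} uses them too. The rescaling of time in \S\ref{dep} is Angenent's parameter trick. Making the error of an approximate solution vanish near $t=0$ is a device of Hamilton \cite{Ha}. Section~\ref{decay} is a discrete time version of the principle of normal stability, for which see Pr\"uss--Simonett--Zacher \cite{PSZ}. We prove what we need of these methods and quote no nonlinear theorem from these papers. The a priori estimate behind Theorem~\ref{B} is essentially that of Chen--He \cite{CH}, as it is in \cite{CZ}.

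\section{Notations and setup}\label{setup}

Let $n=\dim_{\mathbb C}M$, $\om=\sqrt{-1}\,g_{j\bar k}dz^j\wedge d\bar z^k$ and $V=\int_M\om^n$. We write
\[
\om_\vphi=\om+\ddb\vphi,\qquad \tri_\vphi=g_\vphi^{j\bar k}\p_j\p_{\bar k},\qquad \tri=\tri_0 .
\]
The scalar curvature is $S(\vphi)=\tr_\vphi\Ric(\om_\vphi)$, and $\as$ is its average. Functions are real valued, and the norm of $c^{k,\alpha}$ is $\|\cdot\|_{k,\alpha}$. For $k\ge2$, the set $U^{k,\alpha}=\{\vphi\in c^{k,\alpha}:\om_\vphi>0\}$ is open and convex.

Following \cite{CZ}, define $h(\vphi)$ and $P(\vphi)$ by
\begin{equation}\label{hP}
h=\log\frac{\om_\vphi^n}{\om^n},\qquad
\tri_\vphi P=\tr_\vphi\Ric(\om)-\as,\qquad \int_Me^{P}\om^n=V,
\end{equation}
and put $F=h-P$. For smooth $\vphi$ we have $\ddb h=\Ric(\om)-\Ric(\om_\vphi)$, and so
\begin{equation}\label{FS}
\tri_\vphi F(\vphi)=\as-S(\vphi).
\end{equation}
Thus we take $f=-F$, and the flow is the equation
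\[
\p_t\vphi=F(\vphi),
\]
which involves only two derivatives of $\vphi$. Adding a constant to $\vphi$ does not change $F(\vphi)$. If $\om_\vphi$ is a smooth cscK metric, then $h-P$ is constant by \eqref{FS}. Since $e^h$ and $e^P$ have the same integral, it follows that $F(\vphi)=0$.

For $0<T<\infty$ let
\[
X_T=C([0,T],c^{2,\alpha})\cap C^1([0,T],c^{0,\alpha}),\qquad Y_T=C([0,T],c^{0,\alpha}),
\]
with the supremum norms in time. A \emph{solution on $[0,T]$} is an element of $X_T$ with values in $U^{2,\alpha}$ that satisfies $\p_t\vphi=F(\vphi)$.

We use Schauder theory in the following two forms.
\begin{itemize}
\item[(E)] Let $k\ge2$. If $\vphi\in U^{k,\alpha}$, then $\tri_\vphi-1:c^{k,\alpha}\to c^{k-2,\alpha}$ is an isomorphism. If $\vphi\in U^{2,\alpha}$ and $h(\vphi)\in C^{k,\alpha}$, then $\vphi\in C^{k+2,\alpha}$. See \cite[Chapter 6 and Lemma 17.16]{GT}. The first statement passes from $C^{k,\alpha}$ to $c^{k,\alpha}$ by approximating $\vphi$ and the right hand side by smooth functions.
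\item[(S)] Let $a=(a^{pq})\in C([0,T],C^{0,\alpha}(\mathbb R^m))$ be symmetric, with $a\ge\lambda^{-1}I$ and $\|a(t)\|_{0,\alpha}\le\lambda$. For compactly supported $v\in C([0,T],C^{2,\alpha})\cap C^1([0,T],C^{0,\alpha})$ and $t\le T$,
\[
\|v(t)\|_{2,\alpha}\le C\Big(\|v(0)\|_{2,\alpha}+\sup_{s\le t}\|(\p_sv-a^{pq}\p_p\p_qv)(s)\|_{0,\alpha}\Big),
\]
where $C=C(m,\alpha,\lambda,T)$. See \cite[\S5.1]{Lun} and \cite{Lo}.
\end{itemize}

The maps $\vphi\mapsto g_\vphi^{-1}$ and $\vphi\mapsto h(\vphi)$ are smooth from $U^{k,\alpha}$ to $c^{k-2,\alpha}$, being smooth pointwise functions of $\p\bar\p\vphi$. The nonlocal term is better by two derivatives.

\begin{lem}\label{Plem}
For all $k\ge2$ and $0<\alpha<1$, \eqref{hP} defines a smooth map $P:U^{k,\alpha}\to c^{k,\alpha}$.
\end{lem}

\begin{proof}
Consider the operator
\[
c^{k,\alpha}\times\mathbb R\to c^{k-2,\alpha}\times\mathbb R,\qquad
(u,b)\mapsto\Big(\tri_\vphi u+b,\ \int_Mu\,\om^n\Big).
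\]
It is a compact perturbation of the isomorphism $(u,b)\mapsto(\tri_\vphi u-u,b)$, so it has index zero. If $(u,b)$ is in its kernel, evaluation at a maximum and at a minimum of $u$ gives $b=0$. The strong maximum principle then gives $u=0$. Hence the operator is invertible.

Inversion of operators is smooth, so the preimage $(u,b)$ of $(\tr_\vphi\Ric(\om)-\as,0)$ depends smoothly on $\vphi$. For smooth $\vphi$, integration against $\om_\vphi^n$ gives $b=0$. By density, $b=0$ for all $\vphi$. Therefore $P=u-\log\big(V^{-1}\int_Me^u\om^n\big)$, which is smooth in $\vphi$.
\end{proof}

In particular $F:U^{2,\alpha}\to c^{0,\alpha}$ is smooth, and
\begin{equation}\label{dF}
F'(\vphi)=\tri_\vphi-P'(\vphi).
\end{equation}
Fix $\beta\in(0,\alpha)$. By the lemma with exponent $\beta$, the derivative $P'(\vphi)$ is a bounded operator $c^{2,\beta}\to c^{2,\beta}\subset c^{0,\alpha}$, and it depends continuously on $\vphi$.

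\section{Short time existence}\label{short}

We prove Theorem~\ref{A} in the following form.

\begin{thm}\label{wp}
\begin{enumerate}
\item[(i)] Each $\vphi_0\in U^{2,\alpha}$ is the initial value of a unique maximal solution $\vphi(t)=\Psi_t(\vphi_0)$, defined for $0\le t<T_*(\vphi_0)$.
\item[(ii)] The set $\cO=\{(t,\vphi_0):0<t<T_*(\vphi_0)\}$ is open in $\mathbb R\times c^{2,\alpha}$. For each $T$, the map $\vphi_0\mapsto\vphi|_{[0,T]}\in X_T$ is smooth on $\{T_*>T\}$.
\item[(iii)] The map $\Psi:\cO\to c^{k,\alpha}$ is smooth for every $k$.
\end{enumerate}
\end{thm}

The proof rests on one linear statement, which is proved in \S\ref{linear}.

\begin{prop}\label{lin}
Let $a\in C([0,T],c^{0,\alpha})$ be a positive definite Hermitian tensor. Let $B$ be a continuous map from $[0,T]$ to the bounded operators $c^{2,\beta}\to c^{0,\alpha}$, where $\beta<\alpha$. Then
\[
v\mapsto\big(\p_tv-a^{j\bar k}v_{j\bar k}-Bv,\ v(0)\big)
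\]
is an isomorphism from $X_T$ onto $Y_T\times c^{2,\alpha}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{wp}(i)]
If $\vphi$ and $\psi$ are solutions on $[0,T]$, then $v=\vphi-\psi$ satisfies
\[
\p_tv=\Big(\int_0^1F'(\psi+sv)\,ds\Big)v .
\]
By \eqref{dF}, this equation is of the type treated in Proposition~\ref{lin}. So $v(0)=0$ implies $v=0$, which proves uniqueness.

For existence, use the proposition to solve
\[
\p_t\bar\vphi-\tri\bar\vphi=F(\vphi_0)-\tri\vphi_0,\qquad\bar\vphi(0)=\vphi_0 .
\]
Choose $T$ so small that $\bar\vphi$ stays in $U^{2,\alpha}$ on $[0,T]$. The error $e=\p_t\bar\vphi-F(\bar\vphi)\in Y_T$ vanishes at $t=0$. The map
\[
\Phi(u)=\big(\p_tu-F(u),\ u(0)\big)\in Y_T\times c^{2,\alpha}
\]
is smooth near $\bar\vphi$ in $X_T$, and $\Phi'(\bar\vphi)$ is invertible by Proposition~\ref{lin}. Hence the image of $\Phi$ contains a neighborhood of $(e,\vphi_0)$.

The functions $e_\tau(t)=e(\max\{t-\tau,0\})$ tend to $e$ in $Y_T$ as $\tau\downarrow0$. So for some $\tau\in(0,T)$ there is $\vphi$ with $\Phi(\vphi)=(e_\tau,\vphi_0)$. Since $e_\tau=0$ on $[0,\tau]$, this $\vphi$ is a solution on $[0,\tau]$. Solutions on adjacent intervals can be joined, so there is a maximal solution.
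\end{proof}

\subsection{Dependence on the initial data}\label{dep}

\begin{proof}[Proof of Theorem~\ref{wp}(ii)]
For $t>0$, a path $\vphi$ is a solution on $[0,t]$ with initial value $\vphi_0$ exactly when $u(s)=\vphi(ts)$, as an element of $X_1$, satisfies
\[
\big(\p_su-tF(u),\ u(0)-\vphi_0\big)=0 .
\]
The left hand side is smooth in $(t,\vphi_0,u)$. Its derivative in $u$ is invertible by Proposition~\ref{lin}. By the implicit function theorem and (i), the set $\cO$ is open, and $(t,\vphi_0)\mapsto u$ is a smooth map $\cO\to X_1$. Fixing $t=T$ gives (ii).
\end{proof}

Evaluating $u$ at $s=1$, we also see that $\Psi:\cO\to c^{2,\alpha}$ is smooth.

\subsection{The linearized equation}\label{linear}

\begin{proof}[Proof of Proposition~\ref{lin}]
Let $v\in X_T$, and let $D$ be the norm of its image in $Y_T\times c^{2,\alpha}$. Put $m(t)=\|v\|_{X_t}$.

Apply (S) to the functions $\chi v$, where $\chi$ runs through a finite partition of unity subordinate to coordinate charts. The commutator terms have order at most one. Like $Bv$, they are therefore bounded in $c^{0,\alpha}$ by $C\|v\|_{2,\beta}$. Using the equation to bound $\p_tv$, we obtain
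\[
m(t)\le C\Big(D+\sup_{s\le t}\|v(s)\|_{2,\beta}\Big),\qquad 0<t\le T .
\]
For every $\eta>0$, interpolation gives
\[
\|v(s)\|_{2,\beta}\le\eta\|v(s)\|_{2,\alpha}+C_\eta\|v(s)\|_{C^0}
\le\eta\,m(s)+C_\eta\Big(D+\int_0^sm\Big).
\]
Taking $\eta$ small, we get $m(t)\le C\big(D+\int_0^tm\big)$. Gronwall's inequality then gives $\|v\|_{X_T}\le CD$.

This estimate is uniform along the segment that joins our operator to the heat operator $\p_t-\tri$. For the heat operator, the range is closed by the estimate. It contains all smooth data, which are dense in $Y_T\times c^{2,\alpha}$. The method of continuity completes the proof.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem~\ref{wp}(iii)]
The case $k=2$ was obtained in \S\ref{dep}. Assume the statement for some $k\ge2$. By Lemma~\ref{Plem},
\[
h(\Psi)=\p_t\Psi+P(\Psi)
\]
is a smooth map $\cO\to c^{k,\alpha}$. By (E), the values of $\Psi$ lie in $C^{k+2,\alpha}\subset c^{k+1,\alpha}$.

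Consider $G(\vphi)=h(\vphi)-\vphi$ as a map $U^{k+1,\alpha}\to c^{k-1,\alpha}$. Its derivative $\tri_\vphi-1$ is invertible by (E). It is also injective. Indeed, if $G(\vphi)=G(\psi)$, then at a maximum of $\vphi-\psi$ we have $\vphi-\psi=h(\vphi)-h(\psi)\le0$. Thus $\vphi\le\psi$, and likewise $\psi\le\vphi$. So $G$ is a diffeomorphism onto an open set, and
\[
\Psi=G^{-1}\big(h(\Psi)-\Psi\big)
\]
is smooth with values in $c^{k+1,\alpha}$.
\end{proof}

\section{Long time existence under a Ricci bound}\label{long}

This section is independent of the next two. We use three standard estimates for a smooth K\"ahler potential $\vphi$.
\begin{itemize}
\item[(a)] The oscillation of $\vphi$ is bounded in terms of $\om$ and $\sup h$ (Yau \cite{Yau}).
\item[(b)] If $\Ric(\om_\vphi)\ge-\Lambda\om_\vphi$, then $\tri_\vphi\log\tr_\vphi\om\ge-\Lambda-C_0\tr_\vphi\om$, where $C_0\ge0$ depends only on $\om$ (the Chern--Lu inequality \cite{Lu}).
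\item[(c)] Bounds on $\|\vphi\|_{C^0}$, $\sup\tri\vphi$ and $\|h\|_{C^1}$ give a bound on $\|\vphi\|_{2,\gamma}$, for some $\gamma\in(0,1)$ that depends only on these bounds and on $\om$ (the Evans--Krylov estimate, in the form of \cite{TWWY}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $T_*<\infty$ and $|\Ric(\om_\vphi)|_{\om_\vphi}\le\Lambda$ on $[T_*/2,T_*)$. All bounds below are uniform on this interval.

By \eqref{FS}, $\p_th=\as-S(\vphi)$ is bounded. Hence $h$ is bounded, and by (a) so is the oscillation of $\vphi$. Since $\tri_\vphi\vphi=n-\tr_\vphi\om$, (b) gives
\[
\tri_\vphi\big(\log\tr_\vphi\om-(C_0+1)\vphi\big)\ge\tr_\vphi\om-\Lambda-n(C_0+1).
\]
The maximum principle and the oscillation bound now bound $\tr_\vphi\om$. Together with the bound on $h$, this gives $C^{-1}\om\le\om_\vphi\le C\om$. It follows that $\tri h=\tr_\om(\Ric(\om)-\Ric(\om_\vphi))$ is bounded, so $h$ is bounded in $C^1$. By (c), $\vphi-\sup\vphi$ is bounded in $C^{2,\gamma}$.

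Take $\beta<\min\{\alpha,\gamma\}$. Along some sequence $t_i\to T_*$, the potentials $\vphi(t_i)-\sup\vphi(t_i)$ converge in $c^{2,\beta}$ to a point of $U^{2,\beta}$. Apply Theorem~\ref{wp} with exponent $\beta$. Since $\cO$ is open and $F$ ignores additive constants, the solutions starting from $\vphi(t_i)$ exist for a common time $\tau>0$. They are smooth for positive times, and by uniqueness they continue $\vphi$. Thus $T_*\ge t_i+\tau$ for all $i$, a contradiction.
\end{proof}

\section{The flow near a cscK metric}\label{near}

From now on $\om$ is cscK. Then $h(0)=P(0)=0$, and $\Psi_t(0)=0$ for all $t$. By Theorem~\ref{wp}, each $\Psi_t$ is defined and smooth near $0$.

Let $\cD v=\bar\p\nabla^{1,0}v$ and $L=\cD^*\cD$. Because the scalar curvature is constant, the Lichnerowicz formula \cite[\S4.1]{Sz} reads
\[
Lv=\tri^2v+R^{j\bar k}v_{j\bar k}=-S'(0)v .
\]
In particular $L$ is real, self-adjoint and elliptic. Its kernel
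\[
K=\{\theta\in C^\infty(M,\mathbb R):\nabla^{1,0}\theta\text{ is holomorphic}\}
\]
is finite dimensional and contains the constants.

\subsection{A family of fixed points}

\begin{lem}\label{rho}
There is a smooth map $\rho:K\to U^{2,\alpha}$ with $\rho(0)=0$ and $\rho'(0)\theta=\theta$, such that each $\rho(\theta)$ is smooth and $\om_{\rho(\theta)}$ is the pullback of $\om$ by an element of $\mathrm{Aut}_0(M)$. In particular, $\Psi_t(\rho(\theta))=\rho(\theta)$ for all $t\ge0$.
\end{lem}

\begin{proof}
For $\theta\in K$, the vector field $Z=\mathrm{Re}\,\nabla^{1,0}\theta$ generates holomorphic automorphisms $\sigma_s^\theta$. It satisfies $\mathcal L_Z\om=\ddb\theta$, so
$\frac{d}{ds}(\sigma^\theta_s)^*\om=\ddb(\theta\circ\sigma_s^\theta)$. Put
\[
\rho(\theta)=\int_0^1\theta\circ\sigma_s^\theta\,ds .
\]
Then $\om_{\rho(\theta)}=(\sigma_1^\theta)^*\om$. This metric is cscK, so $F(\rho(\theta))=0$. The function $\rho(\theta)(x)$ is smooth on $K\times M$, and $\rho(\theta)=\theta+O(\|\theta\|_{2,\alpha}^2)$.
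\end{proof}

\subsection{The linearized flow}

On $c^{2,\alpha}$ consider the continuous inner product
\[
(v,w)=-\int_Mw\,\tri v\,\om^n+\int_Mv\,\om^n\int_Mw\,\om^n .
\]
Let $\Pi$ be the orthogonal projection onto $K$, and let $K^\perp$ be its kernel. Since $K$ is finite dimensional, $\Pi$ is bounded on $c^{2,\alpha}$. Put $E_t=\Psi_t'(0)$.

\begin{lem}\label{spec}
As the integer $N$ tends to infinity, $E_N\to\Pi$ in the operator norm of $c^{2,\alpha}$.
\end{lem}

\begin{proof}
By the chain rule, $E_N=E_1^N$. Differentiating $\Psi_1\circ\rho=\rho$ at $0$ shows that $E_1$ is the identity on $K$. It therefore suffices to show that $E_1$ preserves $K^\perp$ and has spectral radius less than one there.

Let $v(t)=E_tv_0$. By Theorem~\ref{wp}, $v$ is continuous in $c^{2,\alpha}$ for $t\ge0$, is smooth for $t>0$, and satisfies $\p_tv=F'(0)v$. Differentiate \eqref{FS} and the identity $\int_M(e^h-e^P)\om^n=0$ at $\vphi=0$. This gives
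\[
\tri\,\p_tv=Lv,\qquad\int_M\p_tv\,\om^n=0 .
\]
Hence $(\p_tv,w)=-\int_MwLv\,\om^n$ for smooth $w$ and $t>0$.

Taking $w\in K$, we see that $(v(t),w)$ is constant, so every $E_t$ preserves $K^\perp$. Taking $w=v(t)$, we get
\[
\frac d{dt}(v,v)=-2\int_M|\cD v|^2\om^n .
\]
If $0\ne v_0\in K^\perp$, then $v(t)\notin K$ for small $t>0$. Consequently
\[
(E_1v_0,E_1v_0)<(v_0,v_0).
\]
This inequality extends to the complexification of $K^\perp$, so every eigenvalue of $E_1$ there has modulus less than one.

By Theorem~\ref{wp}(iii), $E_1$ is bounded from $c^{2,\alpha}$ to $c^{3,\alpha}$, and hence compact on $c^{2,\alpha}$. The spectral radius of a compact operator is either zero or the modulus of an eigenvalue. The lemma follows.
\end{proof}

\section{Exponential decay}\label{decay}

In this section $\|\cdot\|$ denotes the norm of $c^{2,\alpha}$ or the corresponding operator norm.

\begin{proof}[Proof of Theorem~\ref{C}]
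Fix an integer $N\ge1$ with $\|E_N-\Pi\|\le\frac14$. For small $\theta\in K$ and $w\in c^{2,\alpha}$, define
\[
\Gamma(\theta,w)=\Psi_N\big(\rho(\theta)+w\big)-\rho(\theta+\Pi w).
\]
This map is smooth. By Lemma~\ref{rho}, $\Gamma(\theta,0)=0$ and $\p_w\Gamma(0,0)=E_N-\Pi$. The mean value inequality therefore gives $r>0$ such that
\begin{equation}\label{contr}
\|\Gamma(\theta,w)\|\le\tfrac12\|w\|\qquad\text{for }\|\theta\|,\|w\|\le r .
\end{equation}
After decreasing $r$, we may assume that $\rho$ is Lipschitz on $\{\|\theta\|\le r\}$. By Theorem~\ref{wp}(ii), we may also assume that the maps $\Psi_s$, $0\le s\le N$, are uniformly Lipschitz on a ball containing all these points $\rho(\theta)+w$.

Suppose that $\|\vphi_0\|\le\epsilon:=r/(2\|\Pi\|)$, and note that $\|\Pi\|\ge1$. Starting from $\theta_0=0$ and $w_0=\vphi_0$, set
\[
\theta_{j+1}=\theta_j+\Pi w_j,\qquad w_{j+1}=\Gamma(\theta_j,w_j).
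\]
By \eqref{contr} and induction on $j$,
\[
\|w_j\|\le2^{-j}\|\vphi_0\|,\qquad
\|\theta_j\|\le\|\Pi\|\sum_{i<j}\|w_i\|\le2\|\Pi\|\,\|\vphi_0\|\le r .
\]
So the iteration never stops. By the definition of $\Gamma$, the flow exists up to each time $jN$, and
\[
\vphi(jN)=\rho(\theta_j)+w_j .
\]
In particular $T_*=\infty$.

The sequence $\theta_j$ has a limit $\theta_\infty$, and $\|\theta_j-\theta_\infty\|\le C2^{-j}\|\vphi_0\|$. Put $\vphi_\infty=\rho(\theta_\infty)$. By Lemma~\ref{rho}, this is a smooth cscK potential of the required form, and $\|\vphi_\infty\|\le C\|\vphi_0\|$. It is fixed by the flow, so for $0\le s\le N$,
\[
\|\vphi(jN+s)-\vphi_\infty\|
=\|\Psi_s(\vphi(jN))-\Psi_s(\vphi_\infty)\|
\le C2^{-j}\|\vphi_0\| .
\]
This is the asserted decay in $c^{2,\alpha}$, with $\delta=(\log2)/N$.

Finally, by Theorem~\ref{wp}(iii), $\Psi_1$ is Lipschitz from a neighborhood of $\vphi_\infty$ in $c^{2,\alpha}$ to $C^k$. For large $t$ we therefore have
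\[
\|\vphi(t+1)-\vphi_\infty\|_{C^k}\le C_k\|\vphi(t)-\vphi_\infty\| .
\]
On compact subintervals of $[1,\infty)$, the $C^k$ norm of $\vphi(t)$ is bounded by continuity. This proves the estimate in $C^k$.
\end{proof}

\section{Further remarks}

The stability theorem of \cite{CZ} is formulated for potentials normalized by $I(\vphi)=0$, where $I(\vphi)=\int_0^1\int_M\vphi\,\om_{s\vphi}^n\,ds$. The normalized potential is $\vphi-I(\vphi)/V$. Since $I$ is Lipschitz on bounded subsets of $C^2$, this potential converges at the same exponential rate.

The argument for Theorem~\ref{C} is local in $c^{2,\alpha}$. It does not recover the larger set of initial data allowed in \cite{ChT}, and it does not address the conjecture in \cite{CZ} that the flow exists for all time from every smooth initial metric.

\end{document}
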